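\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[1]{\|#1\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp lifespan for 3d compressible Euler flows with rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the three-dimensional Euler--Coriolis system with sound speed $c$ and Rossby number $\eps$, we show that data of size $\delta$ in $H^m$, $m>3$, give solutions up to a time of order $\delta^{-1}+\eps^{-1}\min\{1,(c\eps)^3\}\delta^{-2}$. This is the endpoint of a bound of Ko, Pausader, Takada and Widmayer, with no logarithmic loss and with less regularity. Blowup examples show that the order in $\delta$ is optimal, and that for $c\eps\lesssim1$ so is the dependence on $c$ and $\eps$. Arbitrarily small compactly supported data can also blow up, at any speed of rotation. We further improve the known lifespan for $\frac52<m\le3$ and for the incompressible system.
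\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Existence and blowup for the compressible Euler system with rotation}

Rotation makes the vortical motion of a gas dispersive, and so postpones the formation of singularities. This paper measures the delay. In a frame rotating about $\vec e_3$, an isentropic gas with density $n$ and velocity $u$ on $\R^3$ obeys
\begin{equation}\label{eq:phys}
\partial_tn+\dv(nu)=0,\qquad \partial_tu+u\cdot\nabla u+\eps^{-1}\vec e_3\times u+\frac1n\nabla p=0,\qquad p=\frac{c^2}{\gamma}n^\gamma .
\end{equation}
Here $\gamma>1$, $\eps>0$ is the Rossby number, and $c>0$ is the sound speed of the rest state $(n,u)=(1,0)$. Setting $\alpha=\frac{\gamma-1}2$ and $cn^\alpha=c+\alpha\rho$ leads to the symmetric system for $W=(\rho,u)$ studied in \cite{KPTW}:
\begin{equation}\label{eq:CER}
\begin{aligned}
\partial_t\rho+u\cdot\nabla\rho+(c+\alpha\rho)\dv u&=0,\\
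\partial_tu+u\cdot\nabla u+\eps^{-1}\vec e_3\times u+(c+\alpha\rho)\nabla\rho&=0.
\end{aligned}
\end{equation}
For $W_0\in H^m$, $m>\frac52$, let $T^*=T^*(W_0)$ be the maximal time of existence in $H^m$. We put
\[
\kappa:=c\eps,\qquad \nu:=\eps\max\{1,\kappa^{-3}\}.
\]
Ko, Pausader, Takada and Widmayer \cite[Theorem 1.1]{KPTW} proved that $\norm{W_0}_{H^m}\le\delta$ implies
\begin{equation}\label{eq:old}
T^*\gtrsim\delta^{-1}(\nu\delta)^{-\theta}\quad\text{for}\quad
\begin{cases}0<\theta<1&\text{if }m>\frac72,\\ 0<\theta<\frac{2m-5}{9-2m}&\text{if }\frac52<m<\frac72.\end{cases}
\end{equation}
Our first result improves \eqref{eq:old} for every $m$.

\begin{theorem}\label{thm:lower}
Let $m>3$ and $\theta=1$, or let $\frac52<m\le3$ and $0<\theta<\frac{4m-9}3$. There are $M,C>0$, depending only on $m,\theta,\gamma$, such that for all $c,\eps,\delta>0$ and $\norm{W_0}_{H^m}\le\delta$ the solution of \eqref{eq:CER} satisfies
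\begin{equation}\label{eq:lower}
T^*>T:=M\delta^{-1}\big(1+(\nu\delta)^{-\theta}\big),\qquad \sup_{0\le t\le T}\norm{W(t)}_{H^{\min\{m,3\}}}\le C\delta .
\end{equation}
\end{theorem}

The second result is a bound in the opposite direction.

\begin{theorem}\label{thm:upper}
Let $m>\frac52$. There is $C=C(m,\gamma)$ such that for all $c,\eps,\delta>0$ one can find $W_0=(0,u_0)\in C_c^\infty$ with $\norm{W_0}_{H^m}\le\delta$ and
\[
T^*\le C\delta^{-1}\big(1+\max\{1,\kappa\}(\nu\delta)^{-1}\big).
\]
\end{theorem}

Together they determine the guaranteed lifespan $\mathcal T_m(\delta):=\inf\{T^*(W_0):\norm{W_0}_{H^m}\le\delta\}$.

\begin{corollary}
Let $m>3$ and $\delta>0$. With constants depending only on $m$ and $\gamma$,
\begin{itemize}
\item if $c\eps\le1$, then $\mathcal T_m(\delta)\sim\delta^{-1}+c^3\eps^2\delta^{-2}$,
\item if $c\eps\ge1$, then $\delta^{-1}+\eps^{-1}\delta^{-2}\lesssim\mathcal T_m(\delta)\lesssim\delta^{-1}+c\,\delta^{-2}$.
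\end{itemize}
In particular, for any fixed $c$ and $\eps$, $\mathcal T_m(\delta)$ is of exact order $\delta^{-2}$ as $\delta\to0$.
\end{corollary}

The data in Theorem \ref{thm:upper} spread out as $\delta\to0$. Localizing the data does not restore global existence.

\begin{theorem}\label{thm:local}
Let $W_0\in H^m$, $m>\frac52$, have compact support and satisfy $c+\alpha\rho_0>0$, and let $n_0$ be the corresponding density. If
\[
F_0:=\int_{\R^3}e^{x_3}\big(c(n_0-1)+n_0u_0\cdot\vec e_3\big)\,dx>0,
\]
then $T^*<\infty$ for every $\eps>0$. If $W_0=\delta(\rho_1,u_1)$ with $(\rho_1,u_1)\in C_c^\infty$ fixed and $\int e^{x_3}(\rho_1+u_1\cdot\vec e_3)\,dx>0$, then $T^*\le e^{C/\delta}$ for small $\delta>0$, with $C$ independent of $\delta$ and $\eps$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The case $\theta=1$ is the endpoint $q=2$ excluded in \cite{KPTW}. For $\frac52<m\le3$, \eqref{eq:old} requires $\theta<\frac13$ and its gain disappears as $m\to\frac52$, whereas Theorem \ref{thm:lower} always allows some $\theta>\frac13$.
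\item It is asked in \cite[Remark 1.2(3)]{KPTW} whether small data give global solutions when $c=\eps=1$. Theorem \ref{thm:local} answers this negatively, whatever norm is used to measure smallness. The incompressible system behaves differently \cite{GPW,RT}.
\item For $c\eps\ge1$ and $m>3$, Proposition \ref{prop:growth} shows that the norm bound in \eqref{eq:lower} fails beyond times of order $\eps^{-1}\delta^{-2}$, uniformly in $c$. The time scale in \eqref{eq:lower} is thus optimal for that bound in this regime as well.
\item Two questions are not settled here. We do not know the optimal $\theta$ for $m\le3$. Also, for $c\eps\gg1$ our two bounds on the blowup time itself differ by the factor $c\eps$.
\end{enumerate}
\end{remark}

Letting $c\to\infty$ yields a result for the incompressible system
\begin{equation}\label{eq:EC}
\partial_tu+u\cdot\nabla u+\eps^{-1}\vec e_3\times u+\nabla p=0,\qquad\dv u=0,
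\end{equation}
which improves \cite[Theorem 1.3]{KPTW} in the same way.

\begin{theorem}\label{thm:EC}
Let $m,\theta$ be as in Theorem \ref{thm:lower}. If $\dv u_0=0$ and $\norm{u_0}_{H^m}\le\delta$, the solution of \eqref{eq:EC} satisfies \eqref{eq:lower} with $\nu=\eps$. In particular, $T^*\gtrsim\eps^{-1}\delta^{-2}$ when $m>3$.
\end{theorem}

\subsection{Main strategy}

Linear waves decay like $t^{-1}$. The usual energy method would reach the time $\delta^{-2}$ if an $L^2_tL^\infty_x$ Strichartz estimate were available, but this rate only gives $L^2_tL^r_x$ with a constant $\sqrt r$. We therefore do not try to keep $\norm{\nabla W}_{L^1_tL^\infty_x}$ of order one. In the energy estimate at frequency $2^k$ we measure $\nabla W$ in $L^r$ with $r\sim k$, which costs $\sqrt k$. We also let the Sobolev index decrease slowly in time. This produces a damping of size $k/T$, which recovers exactly the factor $\sqrt k$.

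To lower the regularity, we apply the Strichartz estimates on time intervals that depend on the frequency. For $m\le3$ we also follow the inertial waves along the flow of the low frequencies.

Blowup comes from sound waves travelling along the axis of rotation, on which the Coriolis force does not act. A wave of amplitude $\delta/R$ on a horizontal disc of radius $R$ and unit thickness breaks in time $R/\delta$. It disperses in time $R^2/\mu$, where $\mu\sim c\min\{1,\kappa^2\}$. We take $R\gg\mu/\delta$ and detect the breaking with a test function adapted to the rotation.

\subsubsection{Comparison to previous works}

Long time existence by Strichartz estimates was proved for \eqref{eq:EC} in \cite{Dut,KLT,Tak} and for \eqref{eq:CER} in \cite{NS,Mu,KPTW}. To our knowledge \eqref{eq:old} is the best earlier bound for Sobolev data in both cases. Its method has since been applied to the Euler--Korteweg system \cite{KTY}, where the same endpoint is excluded in two dimensions. The $t^{-1}$ decay is due to \cite{FW,KPTW}; we include a short different proof.

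The use of $L^r$ norms with large $r$ goes back to Yudovich \cite{Yud}, and estimates with a decreasing regularity index to Bahouri and Chemin \cite{BC94}. Frequency-dependent time intervals and frozen coefficients come from \cite{BC99,Tat,KT}.

Without rotation, small data blowup is due to Sideris \cite{Sid85}. Planar averages are used in \cite{Ram,Sid26}, and exponential test functions give the bound $e^{C/\delta}$ in \cite{JZ,LS}. Theorem \ref{thm:local} combines these ideas with the observation that a vertical plane wave removes the Coriolis term. Theorem \ref{thm:upper} needs in addition a horizontal cutoff and a corrector, which produce the sharp dependence on $\kappa\le1$.

\subsection{Structure of the paper}
Section \ref{sec:energy} contains the energy estimates. Section \ref{sec:lin} derives Strichartz estimates from a decay estimate, which is proved in Section \ref{sec:decay}. The lower bounds are proved in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. Appendix \ref{sec:growth} treats norm growth.

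\subsection{Notation}
Unless stated otherwise, implicit constants depend only on $m,\theta,\gamma$. In particular they do not depend on $c$, $\eps$, $k$ or Lebesgue exponents. We write $x=(x_h,x_3)$ and $x_h^\perp=(-x_2,x_1)$, and identify Fourier multipliers with their symbols.

Fix a radial $\varphi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$. Let $P_{\le k}=\varphi(2^{-k}\xi)$ for $k\ge0$ and $P_{\le k}=0$ for $k<0$. Put $P_k=P_{\le k}-P_{\le k-1}$, $\widetilde P_k=P_{\le k+2}-P_{\le k-3}$ and $W_k=P_kW$. Frequency indices are nonnegative.

\section{Energy estimates}\label{sec:energy}

With $L_0W=(\dv u,\nabla\rho)$ and $JW=(0,\vec e_3\times u)$, the system \eqref{eq:CER} reads
\[
\partial_tW+LW+\cN=0,\qquad L=cL_0+\eps^{-1}J,\qquad\cN=u\cdot\nabla W+\alpha\rho L_0W .
\]
Here $L_0=\sum_iB_i\partial_i$ with constant symmetric matrices $B_i$, and $L$ is skew-adjoint.

We use the following standard facts \cite{Kato,Majda}, \cite[Proposition 2.1]{KPTW}. For $m>\frac52$ there is a unique maximal solution $W\in C([0,T^*);H^m)\cap C^1([0,T^*);H^{m-1})$, and
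\begin{equation}\label{eq:Hm}
\norm{W(t)}_{H^m}\le\norm{W_0}_{H^m}\exp\Big(C\int_0^t\norm{\nabla W}_{L^\infty}dt'\Big),\qquad C=C(m,\gamma).
\end{equation}
If $T^*<\infty$, the integral diverges at $T^*$. In particular, if $\norm{W_0}_{H^m}\le\delta$, then $T^*>M_0/\delta$ and $\norm{W}_{H^m}\le2\delta$ on $[0,M_0/\delta]$, for some $M_0=M_0(m,\gamma)>0$.

We need a frequency-localized version of \eqref{eq:Hm} with finite Lebesgue exponents.

\begin{lemma}\label{lem:comm}
Let $\frac1r+\frac1p=\frac12$ and $S_{k,p}:=\sum_{j\ge k-3}\norm{W_j}_{L^p}$. Let $Q_k$ be a matrix-valued multiplier, supported in the support of $P_k$, whose kernel $K$ satisfies $\norm{(1+2^k|x|)K}_{L^1}\lesssim1$. Then, with $(\rho_<,u_<)=P_{\le k-4}W$,
\begin{equation}\label{eq:para}
\norm{Q_k\cN-u_<\cdot\nabla Q_kW-\alpha\rho_<Q_kL_0W}_{L^2}\lesssim\norm{\nabla W}_{L^r}S_{k,p}.
\end{equation}
Moreover,
\begin{align}
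\norm{P_k\cN}_{L^2}&\lesssim\big(\norm{\nabla W}_{L^r}+2^k\norm{W}_{L^r}\big)S_{k,p},\label{eq:N}\\
|\langle P_k\cN,W_k\rangle|&\lesssim\norm{\nabla W}_{L^r}S_{k,p}\norm{W_k}_{L^2}.\label{eq:EN}
\end{align}
\end{lemma}

\begin{proof}
If $f$ is a component of $W$, $f_<=P_{\le k-4}f$ and $B$ is a constant matrix, then
\[
Q_k(fB\partial_iW)-f_<Q_kB\partial_iW=Q_k\big((f-f_<)B\partial_iW\big)+[Q_k,f_<]B\partial_i\widetilde P_kW .
\]
The first term is bounded by H\"older's inequality, since $\norm{f-f_<}_{L^p}\le S_{k,p}$. The second equals
\[
\int K(z)\big(f_<(x-z)-f_<(x)\big)B\partial_i\widetilde P_kW(x-z)\,dz,
\]
and has $L^2$ norm $\lesssim\norm{|z|K}_{L^1}\norm{\nabla f_<}_{L^r}2^k\norm{\widetilde P_kW}_{L^p}$. This proves \eqref{eq:para}. The choice $Q_k=P_k$ gives \eqref{eq:N}. For \eqref{eq:EN}, integrate by parts in $\langle u_<\cdot\nabla W_k+\alpha\rho_<L_0W_k,W_k\rangle$. As the $B_i$ are symmetric, the derivative moves onto $(\rho_<,u_<)$.
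\end{proof}

\section{Linear analysis}\label{sec:lin}

The symbol of $\eps L$ is $\ell(\kappa\xi)$, where $\ell(\zeta)=i\sum_jB_j\zeta_j+J$ is skew-Hermitian. Its characteristic polynomial is $z^4+(1+|\zeta|^2)z^2+\zeta_3^2$. As in \cite[Lemma 3.1]{KPTW}, the eigenvalues are $i\La$ with $\La\in\{\pm\Sigma,\pm\Omega\}$, where
\[
\Sigma=\frac{|\zeta+\vec e_3|+|\zeta-\vec e_3|}2,\qquad\Omega=\frac{|\zeta+\vec e_3|-|\zeta-\vec e_3|}2 .
\]
Note that $\Sigma\Omega=\zeta_3$, $\Sigma^2+\Omega^2=1+|\zeta|^2$ and $|\Omega|\le1\le\Sigma\le1+|\zeta|$.

\subsection{The spectral projections}
For almost every $\zeta$ the eigenvalues are distinct. Let $\Pi_\La(\zeta)$ be the orthogonal eigenprojections, and define the multipliers
\[
\PP_\La=\Pi_\La(\kappa\xi),\qquad\widetilde\La=\eps^{-1}\La(\kappa\xi),\qquad\text{so that}\quad \textstyle\sum_\La\PP_\La=I,\quad L\PP_\La=i\widetilde\La\PP_\La .
\]
For $m>3$ we only use that $\PP_\La$ is bounded on $L^2$. For $m\le3$ we need the next lemma. A symbol of order $d$ is a function $b$ with $|\partial^\beta b|\le C_\beta|\zeta|^{d-|\beta|}$ for all $\beta$.

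\begin{lemma}\label{lem:symbol}
On $\{|\zeta|\ge4\}$, $\Omega$ and $\Pi_{\pm\Omega}$ are symbols of order $0$.
\end{lemma}

\begin{proof}
On $\{|\zeta|\ge2\}$, $\Sigma$ and $\Sigma^2-\Omega^2=|\zeta+\vec e_3||\zeta-\vec e_3|$ are elliptic symbols of orders $1$ and $2$. Hence $\Omega=\zeta_3/\Sigma$ and $\Pi_\Omega+\Pi_{-\Omega}=(\Sigma^2+\ell^2)/(\Sigma^2-\Omega^2)$ have order $0$. So does
\[
S:=i\Omega(\Pi_\Omega-\Pi_{-\Omega})=\ell(\Pi_\Omega+\Pi_{-\Omega})=\frac{(1-\Omega^2)\ell+(|\zeta|^2\ell+\ell^3)}{\Sigma^2-\Omega^2},
\]
because the cubic terms of the polynomial $|\zeta|^2\ell+\ell^3$ cancel. Now $S=0$ when $\zeta_3=0$. Writing $S/\zeta_3=\int_0^1\partial_3S(\zeta_h,s\zeta_3)\,ds$ where $|\zeta_3|\le|\zeta_h|$, we see that $S/\zeta_3$ has order $-1$ on $\{|\zeta|\ge4\}$. Thus $\Pi_\Omega-\Pi_{-\Omega}=-i\Sigma S/\zeta_3$ has order $0$.
\end{proof}

\subsection{Decay and Strichartz estimates}

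\begin{proposition}\label{prop:decay}
For $\lambda\ge1$, let $K_\La(t,x)=\int_{\{\Sigma\le\lambda\}}e^{ix\cdot\zeta+it\La(\zeta)}d\zeta$. Then
\[
|K_\Sigma(t,x)|\lesssim\lambda^2|t|^{-1},\qquad|K_\Omega(t,x)|\lesssim\lambda^3|t|^{-1}.
\]
\end{proposition}

The proof is in Section \ref{sec:decay}. In the original variables, the decay constants at frequency $2^k$ are
\begin{equation}\label{eq:D}
\cD_k^{\pm\Sigma}:=\eps\kappa^{-3}(1+\kappa2^k)^2\lesssim\nu2^{2k},\qquad\cD_k^{\pm\Omega}:=\eps\kappa^{-3}(1+\kappa2^k)^3\lesssim\nu2^{3k}.
\end{equation}

\begin{corollary}\label{cor:Str}
Let $2\le r<\infty$ and let $I$ be a bounded interval. Assume that $f$ and $V(t)$ have Fourier support in $\{|\xi|\le2^{k+2}\}$. Then
\begin{equation}\label{eq:Str}
\norm{e^{-it\widetilde\La}f}_{L^2_IL^r_x}\lesssim\sqrt r\,|I|^{\frac1r}(\cD_k^\La)^{\frac12-\frac1r}\norm f_{L^2}.
\end{equation}
If $\norm V_{L^\infty_IL^2_x}\le a$ and $\norm{(\partial_t+L)V}_{L^1_IL^2_x}\le Na$ with $N\ge1$, then
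\begin{equation}\label{eq:split}
\norm{\PP_\La V}_{L^2_IL^r_x}\lesssim\sqrt r\,|I|^{\frac1r}(N\cD_k^\La)^{\frac12-\frac1r}a .
\end{equation}
\end{corollary}

\begin{proof}
Let $U(t)=e^{-it\widetilde\La}\mathbf 1_{\{\Sigma(\kappa\xi)\le\lambda\}}$ with $\lambda=1+\kappa2^{k+2}$, so that $U(t)f=e^{-it\widetilde\La}f$. Its kernel is $(2\pi\kappa)^{-3}K_\La(-t/\eps,x/\kappa)$. By Proposition \ref{prop:decay} and interpolation with the $L^2$ bound,
\[
\norm{U(t)U(t')^*}_{L^{r'}\to L^r}\lesssim(\cD_k^\La)^{1-\frac2r}|t-t'|^{\frac2r-1}.
\]
Since $\int_{-|I|}^{|I|}|t|^{\frac2r-1}dt=r|I|^{\frac2r}$, Young's inequality and the $TT^*$ argument give \eqref{eq:Str}.

For \eqref{eq:split}, divide $I$ into at most $2N$ intervals $I_i$ on which $\norm{(\partial_t+L)V}_{L^1L^2}\le a$. On each, apply Duhamel's formula, Minkowski's inequality and \eqref{eq:Str}. Then sum the squares, using $\sum_i|I_i|^{\frac2r}\le(2N)^{1-\frac2r}|I|^{\frac2r}$.
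\end{proof}

\section{Dispersive decay estimate}\label{sec:decay}

We prove Proposition \ref{prop:decay}. It was noted in \cite{KPTW} that the level sets of $\Sigma$ and $\Omega$ are ellipsoids and hyperboloids. We use them as (prolate spheroidal) coordinates:
\[
\zeta=(q\omega_h,s\omega_3),\qquad s>1,\quad q=\sqrt{s^2-1},\quad\omega\in\mathbb S^2 .
\]
Then $|\zeta\pm\vec e_3|=s\pm\omega_3$, so $\Sigma=s$ and $\Omega=\omega_3$, and $d\zeta=(s^2-\omega_3^2)\,ds\,d\omega$. The function
\[
G(y):=\int_{\mathbb S^2}e^{iy\cdot\omega}d\omega=4\pi\frac{\sin|y|}{|y|}
\]
and its second derivatives are $O((1+|y|)^{-1})$.

\subsection{Decay of $\Sigma$}
We have $K_\Sigma=\int_1^\lambda e^{its}(s^2G+\partial_3^2G)(y)\,ds$ with $y=(qx_h,sx_3)$, and $|y|\ge q|x|$. Since $s\,ds=q\,dq$, the range where $q/s\le2|x|/|t|$ contributes at most a constant times
\[
\int\frac{s^2}{q|x|}\,ds\le\frac\lambda{|x|}\int_0^{2\lambda|x|/|t|}dq=\frac{2\lambda^2}{|t|}.
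\]
The remaining range of $s$ is an interval, as $q/s$ is increasing. There we fix $\omega$ and integrate in $s$ first. The derivative $t+\frac sqx_h\cdot\omega_h+x_3\omega_3$ of the phase is monotone and has modulus at least $|t|/2$. The amplitude $s^2-\omega_3^2$ is monotone and at most $\lambda^2$. Van der Corput's lemma gives $O(\lambda^2/|t|)$.

\subsection{Decay of $\Omega$}
Now $K_\Omega=I_2+\partial_t^2I_0$, where
\[
I_j=\int_1^\lambda s^jG(y)\,ds,\qquad y=(qx_h,sx_3+t).
\]
As a function of $t$, $I_0$ has spectrum in $[-1,1]$, so $\partial_t^2I_0$ is the convolution of $I_0$ with a fixed Schwartz function. It therefore suffices to show that $|I_j|\lesssim\lambda^{j+1}(1+|t|)^{-1}$ for $j=0,2$.

This is clear if $|t|\le1$. It is also clear if $\lambda|x|\le|t|/2$, since then $|y|\ge|t|/2$. In the remaining case, by the second mean value theorem, it is enough to prove that
\begin{equation}\label{eq:sinc}
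\Big|\int_{s_1}^{s_2}\frac{\sin|y|}{|y|}\,ds\Big|\le\frac8{|x|}\qquad(1\le s_1\le s_2).
\end{equation}
Completing the square gives $|y|^2=v^2+b$, with $v=s|x|+tx_3/|x|$ and $b\in\R$ independent of $s$. Split the integral at $v=0$ and substitute $z=|y|$. This leaves $|x|^{-1}$ times at most two integrals
\[
\int\frac{\sin z}{\sqrt{z^2-b}}\,dz
\]
over intervals in $[z_0,\infty)$, where $z_0=\sqrt{\max\{b,0\}}$. Since $|\sin z|\le\sqrt z$ and $z^2-b\ge z(z-z_0)$, the part with $z\le z_0+1$ is at most $2$ in modulus. For $z\ge z_0+1$ the weight is decreasing and at most $1$, so that part is also at most $2$. This proves \eqref{eq:sinc} and the proposition. \qed

\section{Long time existence -- proof of Theorem \ref{thm:lower} and Theorem \ref{thm:EC}}\label{sec:lower}

The rescaling $W\mapsto\nu W(\nu t,x)$ changes $(c,\eps,\delta)$ into $(\nu c,\eps/\nu,\nu\delta)$ and preserves $\kappa$. In proving Theorem \ref{thm:lower} we may thus assume
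\[
\nu=1,\qquad\text{that is,}\qquad\eps=\min\{1,\kappa^3\}.
\]
Space-time norms are taken over $[0,\tau]\times\R^3$, where $\tau\le T$ and $\tau<T^*$.

\subsection{High regularity case $m>3$}
By the local theory, it suffices to reach $T=M_1\delta^{-2}$ for a small constant $M_1$. Put
\[
\sigma=\frac{m-3}2,\qquad s(t)=m-\frac{\sigma t}T,\qquad v_k(t)=2^{(k+1)s(t)}W_k(t),
\]
and define
\[
X=X(\tau):=\sup_{k\ge0}\Big\{\norm{v_k}_{L^\infty L^2}+\Big(\frac{k+1}T\Big)^{\frac12}\norm{v_k}_{L^2L^2}+2^{2k}\norm{P_k\cN}_{L^1L^2}\Big\}.
\]
The first two terms are $\lesssim2^{mk}\norm{W_k}_{L^\infty L^2}$. Since $W\in C_tH^m$ and $\cN\in C_tH^{m-1}$, all three terms tend to zero as $k\to\infty$, locally uniformly in $\tau$. Hence $X$ is finite and continuous, and $X(0)\lesssim\delta$.

\smallskip\noindent\emph{Step 1: Strichartz norms.}
Apply \eqref{eq:split} to $W_k$ with $a=2^{-(m-\sigma)k}X$ and $N=2^{(1+\sigma)k}$, for which $Na=2^{-2k}X$. By \eqref{eq:D}, for $2\le r<\infty$,
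\begin{equation}\label{eq:Wk}
\norm{W_k}_{L^2L^r}\lesssim\sqrt r\,T^{\frac1r}\,2^{(4+\sigma)(\frac12-\frac1r)k-(3+\sigma)k}X\le\sqrt r\,T^{\frac1r}\,2^{-(1+\frac\sigma2)k}X .
\end{equation}
Summing in $k$ gives
\begin{equation}\label{eq:W1r}
\norm W_{L^2L^r}+\norm{\nabla W}_{L^2L^r}\lesssim\sqrt r\,T^{\frac1r}X .
\end{equation}

\smallskip\noindent\emph{Step 2: the nonlinearity.}
Take $r=4+(4+\sigma)/\sigma$ and $\frac1p=\frac12-\frac1r$. The first bound in \eqref{eq:Wk} gives $\norm{W_j}_{L^2L^p}\lesssim T^{1/p}2^{-3j}X$. By \eqref{eq:N} and \eqref{eq:W1r},
\begin{equation}\label{eq:step2}
2^{2k}\norm{P_k\cN}_{L^1L^2}\lesssim T^{\frac12}X^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the energy.}
Now take $r=8m(k+1)$ and $\frac1p=\frac12-\frac1r$. Since $L$ is skew-adjoint and $1\le s(t)\le m$, \eqref{eq:EN} gives
\begin{equation}\label{eq:damp}
\frac12\frac d{dt}\norm{v_k}_{L^2}^2+\frac{\sigma(k+1)\log2}T\norm{v_k}_{L^2}^2\le C\norm{\nabla W}_{L^r}\norm{v_k}_{L^2}\sum_{j\ge k-3}2^{k-j}\norm{v_j}_{L^p}.
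\end{equation}
By the definition of $X$ and by \eqref{eq:Wk}, respectively,
\[
\norm{v_j}_{L^2L^2}\le(j+1)^{-\frac12}T^{\frac12}X,\qquad\norm{v_j}_{L^2L^4}\lesssim(j+1)^{-\frac12}2^{mj}T^{\frac14}X .
\]
Interpolating with weights $1-\frac4r$ and $\frac4r$, we get $\norm{v_j}_{L^2L^p}\lesssim(j+1)^{-\frac12}2^{4mj/r}T^{\frac1p}X$. Our choice of $r$ ensures $\frac{4mj}r\le\frac12+\frac{|j-k|}2$. Therefore
\[
\sum_{j\ge k-3}2^{k-j}\norm{v_j}_{L^2L^p}\lesssim(k+1)^{-\frac12}T^{\frac1p}X .
\]
The factor $(k+1)^{-1/2}$ cancels the factor $\sqrt r$ in \eqref{eq:W1r}. Integrating \eqref{eq:damp} thus yields, uniformly in $k$,
\begin{equation}\label{eq:step3}
\norm{v_k}_{L^\infty L^2}^2+\frac{k+1}T\norm{v_k}_{L^2L^2}^2\lesssim\delta^2+T^{\frac12}X^3 .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{eq:step2} and \eqref{eq:step3}, there is $C_1$ such that
\[
X(0)\le C_1\delta,\qquad X\le C_1\big(\delta+T^{\frac14}X^{\frac32}+T^{\frac12}X^2\big).
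\]
If $M_1=T\delta^2$ is small, then $X\le4C_1\delta$ implies $X\le2C_1\delta$. By continuity, $X(\tau)\le2C_1\delta$ for all $\tau$ under consideration. As $s(t)\ge3+\sigma$, this gives $\norm{\nabla W}_{L^\infty L^\infty}\lesssim\norm W_{L^\infty H^3}\lesssim\delta$. The continuation criterion now shows that $T^*>T$. \qed

\subsection{Low regularity case $\frac52<m\le3$}
By the local theory we may assume that $\delta$ is small. Let $T=\delta^{-1-\theta}$ and $\eta=\delta\sqrt{T\log T}$. Since $\theta<1$, $\eta$ is small. Suppose that
\begin{equation}\label{eq:boot}
\norm{\nabla W}_{L^1L^\infty}\le1 .
\end{equation}
We will improve this bound to $\frac12$. The theorem then follows from continuity in $\tau$, \eqref{eq:Hm} and the continuation criterion.

\smallskip\noindent\emph{Step 1: a first bound.}
Let $a_k=2^{-mk}\delta$ and $\beta=\norm W_{L^1L^\infty}$. By \eqref{eq:Hm}, $S_{k,2}\lesssim a_k$. So \eqref{eq:N} with $r=\infty$ gives $\norm{P_k\cN}_{L^1L^2}\lesssim(1+2^k\beta)a_k$.

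From now on, take $r=k+\log T$ at frequency $2^k$. Then $T^{1/r}\lesssim1$, and Bernstein's inequality from $L^r$ to $L^\infty$ costs only a constant. By \eqref{eq:split}, \eqref{eq:D} and Cauchy--Schwarz in time,
\begin{equation}\label{eq:first}
\norm{W_k}_{L^1L^\infty}\lesssim\eta\sqrt{k+1}\,2^{(\frac32-m)k}(1+2^k\beta)^{\frac12}.
\end{equation}
Summing in $k$ gives $\beta\lesssim\eta(1+\beta)^{1/2}$, hence $\beta\lesssim\eta$.

\smallskip\noindent\emph{Step 2: a second bound.}
We claim that for every $\La$,
\begin{equation}\label{eq:second}
\norm{\PP_\La W_k}_{L^1L^\infty}\lesssim\eta\sqrt{k+1}\,2^{(\frac32-m)k}T^{\frac14}.
\end{equation}
When $\cD_k^\La\lesssim2^{2k}$, this follows from \eqref{eq:split} with $N=2^k$. That covers $\La=\pm\Sigma$, and also $\La=\pm\Omega$ if $k\le3$ or $\kappa2^k\le32$.

So let $\La=\pm\Omega$, $k\ge4$ and $\kappa2^k>32$. Then $\cD_k^\La\lesssim\eps2^{3k}$. By Lemma \ref{lem:symbol}, $Q_k=\PP_\La P_k$ satisfies the hypotheses of Lemma \ref{lem:comm}. Also $\PP_\La L_0=c^{-1}i\widetilde\La\PP_\La-\kappa^{-1}\PP_\La J$ has norm at most $2/\kappa$ on $L^2$. By \eqref{eq:para}, $V=Q_kW$ solves
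\[
(\partial_t+u_<\cdot\nabla+i\widetilde\La)V=g,\qquad\norm g_{L^2}\lesssim\big(\norm{\nabla W}_{L^\infty}+\kappa^{-1}\norm W_{L^\infty}\big)a_k .
\]

Put $N=(T/\eps)^{1/2}\ge\max\{1,\kappa^{-1}\}$ and $R=2^{-k}N$. Let $\Phi_t(y)$ be the flow of $u_<$. Its Jacobian is comparable to $1$ by \eqref{eq:boot}. Fix a Schwartz function $\chi$ with $\norm\chi_{L^2}=1$ and Fourier support in $\{|\xi|\le\frac18\}$, and set
\[
\chi_y(t,x)=R^{-\frac32}\chi\Big(\frac{x-\Phi_t(y)}R\Big),\qquad w_y=\chi_yV .
\]
The change of variables $y\mapsto\Phi_t(y)$ shows that for all $t,x,z$,
\begin{equation}\label{eq:chi}
\norm{\chi_y(x)}_{L^2_y}\sim1,\qquad\norm{(x-\Phi_t(y))\chi_y(x)}_{L^2_y}\lesssim R,\qquad\norm{\chi_y(x-z)-\chi_y(x)}_{L^2_y}\lesssim\frac{|z|}R .
\end{equation}
The function $w_y$ has frequencies in $[2^{k-2},2^{k+2}]$. With $b_y(t)=u_<(t,\Phi_t(y))$, it solves
\[
(\partial_t+b_y\cdot\nabla+i\widetilde\La)w_y=G_y:=\chi_yg+\chi_y(b_y-u_<)\cdot\nabla V+i[\widetilde\La\widetilde P_k,\chi_y]V .
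\]
By Lemma \ref{lem:symbol}, the kernel $K$ of $\widetilde\La\widetilde P_k$ satisfies $\norm{|z|K}_{L^1}\lesssim\eps^{-1}2^{-k}$. Applying the three bounds in \eqref{eq:chi} to the three terms of $G_y$, we find
\[
\norm{G_y(t)}_{L^2_{y,x}}\lesssim\Big(N\norm{W(t)}_{W^{1,\infty}}+\frac1{\eps N}\Big)a_k .
\]
The integral of the right side over $[0,\tau]$ is $O(Na_k)$. We can therefore divide $[0,\tau]$ into $O(N)$ intervals $I$ on which $\norm{G_y}_{L^1_IL^2_{y,x}}\le a_k$.

The drift $b_y(t)$ does not depend on $x$, so a translation removes it without changing $L^r_x$ norms. On each $I$, Duhamel's formula, \eqref{eq:Str} and Minkowski's inequality then give
\[
\norm V_{L^2_IL^r_x}\lesssim\norm{w_y}_{L^2_IL^r_xL^2_y}\le\norm{w_y}_{L^2_yL^2_IL^r_x}\lesssim\sqrt r\,|I|^{\frac1r}(\cD_k^\La)^{\frac12-\frac1r}a_k .
\]
Summing the squares, we obtain $\norm V_{L^2L^r}\lesssim\sqrt r\,T^{\frac1r}(N\cD_k^\La)^{\frac12-\frac1r}a_k$. Since $\eps\le1$, we have $N\cD_k^\La\lesssim T^{1/2}2^{3k}$, and \eqref{eq:second} follows.

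\smallskip\noindent\emph{Step 3: conclusion.}
The assumption on $\theta$ lets us choose $0<s<m-\frac52$ with $\frac34(1+\theta)<1+s$. By \eqref{eq:first} and \eqref{eq:second},
\[
\norm{\nabla W}_{L^1L^\infty}\lesssim\eta\sum_k\sqrt{k+1}\,2^{(\frac52-m)k}\min\{1+2^k\eta,T^{\frac12}\}^{\frac12}\lesssim\eta+\eta^{1+s}T^{\frac14-\frac s2}.
\]
The last term equals $\delta^{1+s}T^{3/4}(\log T)^{(1+s)/2}$, which tends to $0$ with $\delta$. This improves \eqref{eq:boot} and completes the proof of Theorem \ref{thm:lower}. \qed

\subsection{The incompressible case}
\begin{proof}[Proof of Theorem \ref{thm:EC}]
We use the classical low Mach number limit \cite{Majda}. Let $W^c=(\rho^c,u^c)$ solve \eqref{eq:CER} with $\gamma=2$, $c\ge\eps^{-1}$ and data $(0,u_0)$. Then $\nu=\eps$, so \eqref{eq:lower} holds on an interval $[0,T]$ independent of $c$. Since $\dv u_0=0$, $\partial_tW^c(0)$ does not depend on $c$. The $L^2$ estimate for the time-differentiated system then bounds $\partial_tW^c$, and hence $c\dv u^c$, in $L^\infty L^2$ uniformly in $c$.

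By Arzel\`a--Ascoli, a subsequence of $u^c$ converges in $C([0,T];H^2_{loc})$ as $c\to\infty$. The limit $u$ is divergence-free and obeys the bound in \eqref{eq:lower}. Since $(c+\alpha\rho^c)\nabla\rho^c$ is a gradient, $u$ solves \eqref{eq:EC}. By uniqueness it agrees with the local $H^m$ solution. That solution continues as long as $\nabla u\in L^1L^\infty$ \cite{KLT}, and thus beyond $T$.
\end{proof}

\section{Blowup along the axis -- proof of Theorem \ref{thm:upper} and Theorem \ref{thm:local}}\label{sec:upper}

Let $W_0$ have compact support and satisfy $c+\alpha\rho_0>0$. On $[0,T^*)$ the solution is $C^1$, and $c+\alpha\rho$ stays positive along particle paths, so \eqref{eq:phys} holds. Moreover,
\[
\partial_t|W|^2+2c\dv(\rho u)\le C\norm{\nabla W}_{L^\infty}|W|^2,\qquad 2|\rho u|\le|W|^2 .
\]
Integrating over backward cones shows that $W(t)$ is supported within distance $ct$ of the support of $W_0$. Put
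\[
h=c(n-1),\qquad\ee(n)=\frac{c^2}{\gamma(\gamma-1)}\big(n^\gamma-1-\gamma(n-1)\big)\ge0 .
\]
The energy $E=\int\frac12n|u|^2+\ee(n)\,dx$ is conserved, and \eqref{eq:phys} becomes
\[
\partial_th+c\dv(nu)=0,\qquad\partial_t(nu)+c\nabla h+\eps^{-1}\vec e_3\times nu=-\dv(nu\otimes u+2\alpha\ee I).
\]
For a smooth function $\phi$ and a smooth vector field $\psi$, the quantity $F(t)=\int\phi h+\psi\cdot nu\,dx$ therefore satisfies
\begin{equation}\label{eq:F}
F'=\int h(\partial_t\phi+c\dv\psi)+nu\cdot(\partial_t\psi+c\nabla\phi+\eps^{-1}\vec e_3\times\psi)+\nabla\psi:(nu\otimes u+2\alpha\ee I)\,dx .
\end{equation}

\begin{lemma}\label{lem:point}
For $n>0$, $v\in\R$ and $0<\lambda\le c$, we have $|h|+n|v|\lesssim\lambda+\lambda^{-1}(nv^2+\ee(n))$.
\end{lemma}

\begin{proof}
We have $n|v|\le n\lambda+\lambda^{-1}nv^2$. If $n\le2$, then $h^2\lesssim\ee(n)$ and $|h|\le\lambda+\lambda^{-1}h^2$. If $n\ge2$, then $c^2n\lesssim\ee(n)$, so $|h|+n\lambda\le2cn\lesssim\lambda^{-1}\ee(n)$.
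\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix nonnegative $\chi\in C_c^\infty(\{|x_h|<1\})$ and $g\in C_c^\infty((-1,0))$ with $\norm{\chi(x_h)g(x_3)}_{H^m}=1$. For $R\ge1$, let
\[
\chi_R=\chi(x_h/R),\qquad a=\delta/R,\qquad\rho_0=0,\qquad u_0=a\chi_R\,g(x_3)\,\vec e_3 .
\]
Then $\norm{W_0}_{H^m}\le\delta$ and $E\le a^2R^2$.

\smallskip\noindent\emph{Large data.}
Here we follow \cite{Sid85}. Take $R=1$, $\phi=0$ and $\psi=(1+x_3)\vec e_3$, so that $F(0)\sim\delta$. Since $\int h\,dx=0$, \eqref{eq:F} gives $F'\ge\int nu_3^2\,dx$. For $t\le1/c$ the solution is supported in $\{|x|\le3\}$, and the mass in this ball is constant. So $F^2\lesssim F'$ by Cauchy--Schwarz, and $\min\{T^*,1/c\}\le K_0/\delta$ for some constant $K_0\ge1$. This proves the theorem when $\delta>K_0c$.

\smallskip\noindent\emph{The case $\delta\le K_0c$.}
With $K\ge K_0$ to be chosen, let
\[
\mu=\frac{c\kappa^2}{1+\kappa^2}\le\frac{\max\{1,\kappa\}}\nu,\qquad R=K\Big(1+\frac\mu\delta\Big).
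\]
Then $a\le c$. Constants below are independent of $K$. We choose
\[
\phi=\chi_Re^{x_3-ct},\qquad\psi=(b,\chi_R)e^{x_3-ct},\qquad b=\frac{\kappa^2\nabla_h\chi_R+\kappa(\nabla_h\chi_R)^\perp}{1+\kappa^2}.
\]
The corrector $b$ solves $b-\kappa^{-1}b^\perp=\nabla_h\chi_R$. Hence
\[
\partial_t\psi+c\nabla\phi+\eps^{-1}\vec e_3\times\psi=0,\qquad\partial_t\phi+c\dv\psi=\mu\,\Delta_h\chi_R\,e^{x_3-ct}.
\]
Also $\partial_3\psi_3=\phi$, while $\psi_h$ and all other entries of $\nabla\psi$ are $O(R^{-1}e^{x_3-ct})$.

The solution is supported in $\{x_3\le ct\}$, where $e^{x_3-ct}\le1$. The integral of this weight over $\{|x_h|\le R,\ x_3\le ct\}$ is $\pi R^2$. By Lemma \ref{lem:point} with $\lambda=a$,
\begin{equation}\label{eq:Fbound}
|F|\lesssim\int_{|x_h|\le R}(|h|+n|u|)e^{x_3-ct}dx\lesssim aR^2+a^{-1}E\lesssim aR^2 .
\end{equation}
Let $Q=\int\phi(nu_3^2+2\alpha\ee)\,dx$. From \eqref{eq:F}, \eqref{eq:Fbound} and $aR^2=\delta R\ge K\mu$ we obtain
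\begin{equation}\label{eq:Fprime}
F'\ge Q-C\mu a-CR^{-1}E\ge Q-C'K^{-1}a^2R^2 .
\end{equation}

Next, apply Lemma \ref{lem:point} with $v=u_3$ and $\lambda=\vartheta a$, where $0<\vartheta\le1$, and bound the contribution of $\psi_h$ by \eqref{eq:Fbound}. This gives
\[
F\le C(\vartheta+K^{-1})aR^2+C(\vartheta a)^{-1}Q .
\]
Now $F(0)=c_0aR^2$ for a constant $c_0>0$. Fix $\vartheta$ with $C\vartheta\le c_0/8$. For all large $K$, the inequality $F\ge F(0)/2$ then implies $Q\ge2c_1a^2R^2$, with $c_1>0$ independent of $K$. If $K$ is large enough, it implies $F'\ge c_1a^2R^2$ by \eqref{eq:Fprime}. By continuity,
\[
F(t)\ge F(0)+c_1a^2R^2t\qquad\text{on }[0,T^*).
\]
Comparing with \eqref{eq:Fbound}, we conclude that $T^*\lesssim a^{-1}=K(\delta^{-1}+\mu\delta^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $W_0$ be supported in $\{|x|\le R\}$. In this proof, constants depend on $\gamma$, $c$, $R$ and upper bounds for $E$ and $F_0$, but not on $\eps$. Take $\phi=e^{x_3-ct}$ and $\psi=\phi\,\vec e_3$. The first two terms in \eqref{eq:F} vanish, so
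\[
F(0)=F_0,\qquad F'=\int\phi(nu_3^2+2\alpha\ee)\,dx .
\]
On the support of the solution $\phi\le e^R$. Hence $0\le F'\le C$ and $F_0\le F\le C(1+t)$. Furthermore,
\[
\int_{|x|\le R+ct}\phi\,dx\le\int_0^\infty2\pi(R+ct)z\,e^{R-z}dz\le C(1+t).
\]
Lemma \ref{lem:point} thus gives $F\le C\lambda(1+t)+C\lambda^{-1}F'$ for $0<\lambda\le c$. Choose $\lambda=\vartheta F/(1+t)$, with a constant $\vartheta>0$ so small that $\lambda\le c$ and $C\vartheta\le\frac12$. Then $F'\ge F^2/(C(1+t))$, and integration yields
\[
\log(1+T^*)\le C/F_0 .
\]
For $W_0=\delta(\rho_1,u_1)$, the constant is uniform in small $\delta$, and $F_0=\delta\int e^{x_3}(\rho_1+u_1\cdot\vec e_3)\,dx+O(\delta^2)$.
\end{proof}

\appendix

\section{Optimality of the time scale in Theorem \ref{thm:lower} when $c\eps\ge1$}\label{sec:growth}

In this regime the obstruction is a tall vortex column, which winds up the vertical velocity before it disperses.

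\begin{proposition}\label{prop:growth}
Let $m>3$ and $A\ge1$. There are $K_A,\delta_A>0$, depending only on $A,m,\gamma$, with the following property. If $c\eps\ge1$ and $0<\eps\delta\le\delta_A$, there is $W_0\in C_c^\infty$ with $\norm{W_0}_{H^m}\le\delta$ whose solution either blows up or reaches $\norm{W(t)}_{H^3}>A\delta$ by the time $K_A\eps^{-1}\delta^{-2}$. The same holds for \eqref{eq:EC}.
\end{proposition}

\begin{proof}
Rescale so that $\eps=1$ and $c\ge1$. As $A$ is arbitrary, it suffices to find such data with norm $O(\delta)$, the constant being independent of $A$.

Let $(r,\vartheta)$ be polar coordinates for $x_h$. Fix $\Psi(r,Z)\in C_c^\infty((0,\infty)\times\R)$ such that $\varpi=r^{-1}\partial_r\Psi$ satisfies $\Psi\partial_r\varpi\not\equiv0$. Set
\[
P=\int_r^\infty\varpi^2r'\,dr',\qquad f=\Psi\sin(\vartheta-\tau\varpi),\qquad w=\partial_\vartheta f .
\]
Then $\partial_\tau w+\varpi\partial_\vartheta w=0$, and $\norm{\nabla_hw(\tau)}_{L^2}\to\infty$ as $\tau\to\infty$. Fix $\tau_0>0$ with $\Gamma:=\norm{\nabla_hw(\tau_0)}_{L^2}\ge2A$. For large $K$, put $a=\delta^2/K$ and $R=K^2\delta^{-2}$, so that $a^2R=\delta^2$. With $\tau=at$ and $Z=x_3/R$, define
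\[
\bar u=a\big((\varpi-R^{-1}\partial_Zf)x_h^\perp,\ w\big),\qquad\bar H=a\Psi-a^2P .
\]
Let $\bar n$ solve $\ee'(\bar n)=\bar H$, and take the data $(n_0,u_0)=(\bar n,\bar u(0))$. Since $\ee'(n)=c\rho+\frac\alpha2\rho^2$ and $c\ge1$, we have $\norm{W_0}_{H^m}\lesssim aR^{1/2}=\delta$ for small $\delta$.

From now on $t\le\tau_0/a$, and constants may depend on $\tau_0$ but not on $K$. We have $\dv\bar u=0$. In
\[
\mathcal R:=\partial_t\bar u+\bar u\cdot\nabla\bar u+\vec e_3\times\bar u+\nabla\bar H,
\]
all terms without a factor $R^{-1}$ cancel. Also $\bar u\cdot\nabla\bar H=\bar u_3\partial_3\bar H$. Thus
\[
|\nabla\bar u|\lesssim a,\qquad|\mathcal R|\lesssim a/R,\qquad|\bar u\cdot\nabla\bar H|\lesssim a^2/R,
\]
and these functions are supported in a set of volume $O(R)$.

Suppose that the solution exists and satisfies $\norm W_{H^3}\le A\delta$ up to the time $\tau_0/a=\tau_0K\delta^{-2}$. For small $\delta$ this gives $\frac12\le n\le2$. We use the relative energy of Dafermos \cite{Daf},
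\[
\mathcal E=\int\tfrac12n|u-\bar u|^2+\ee(n)-\ee(\bar n)-\bar H(n-\bar n)\,dx,\qquad\mathcal E(0)=0 .
\]
By convexity of $\ee$, it controls $\norm{u-\bar u}_{L^2}^2$. From \eqref{eq:phys}, $\partial_t\bar H=0$, $n\nabla\ee'(n)=\nabla p$ and $\dv\bar u=0$, we compute
\[
\mathcal E'=-\int n(u-\bar u)\cdot\big((u-\bar u)\cdot\nabla\bar u+\mathcal R\big)dx-\int n\bar u\cdot\nabla\bar H\,dx\le Ca(\mathcal E+R^{-1}+a).
\]
Gr\"onwall's inequality gives $\norm{u-\bar u}_{L^2}^2\lesssim\delta^2/K$. At $t=\tau_0/a$ it follows that
\[
\delta^2\Gamma^2=\norm{\nabla_h\bar u_3}_{L^2}^2=\langle\nabla_hu_3,\nabla_h\bar u_3\rangle+\langle u_3-\bar u_3,\Delta_h\bar u_3\rangle\le\delta^2\big(A\Gamma+CK^{-\frac12}\big).
\]
For large $K$ this contradicts $\Gamma\ge2A$. For \eqref{eq:EC} the same argument applies with $\mathcal E=\frac12\norm{u-\bar u}_{L^2}^2$.
\end{proof}

\end{document}
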